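\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Projectively flat bundles and Higgs bundles]{A short proof of the correspondence between projectively flat bundles and semi-stable Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan, Zhang and Zhang extended the non-abelian Hodge correspondence to projectively flat bundles and semi-stable Higgs bundles with vanishing discriminant, on compact K\"ahler manifolds and on some non-K\"ahler manifolds. We give a shorter proof of their theorems. The central step is that such a Higgs bundle is filtered by subbundles with stable quotients. We deduce this from a Liouville argument for a single holomorphic section. The Yang--Mills--Higgs flow, $\epsilon$-regularity, Uhlenbeck compactness and singular Hermitian--Einstein metrics are not used.
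\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$ with a Hermitian metric $\omega$, and let $E$ be a complex vector bundle of rank $r$ over $X$. We study the projectively flat connections $D$ on $E$ with
\begin{equation}\label{pf}
\ii F_D=\alpha\otimes\Id_E,\qquad \alpha\ \text{a real $(1,1)$-form}.
\end{equation}
Such a pair $(E,D)$ is \emph{simple} if it has no proper non-zero $D$-invariant subbundle, and \emph{semi-simple} if it is a direct sum of simple ones. A \emph{Higgs bundle} is a holomorphic bundle with a holomorphic $\End E$-valued $1$-form $\theta$ satisfying $\theta\wedge\theta=0$. For K\"ahler $\omega$ and $\alpha=0$, the two kinds of objects are related by the work of Corlette, Donaldson, Hitchin and Simpson \cite{Cor,Don,Hit,S1,S2}. Pan, Zhang and Zhang \cite{PZZ} treated general $\alpha$ and certain non-K\"ahler metrics. All the theorems of this introduction are theirs; our contribution is a simpler proof.

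A Hermitian metric $H$ splits $D$ as $D_H+\psi_H$, with $D_H=\partial_H+\db_H$ unitary and $\psi_H$ self-adjoint. Put $G_H=(\db_H+\psi_H^{1,0})^2$, and write $\perp$ for the trace-free part. The form $G_H^\perp$ depends only on the conformal class of $H$.

\begin{theorem}[{\cite[Theorem 1.1]{PZZ}}]\label{A}
Let $(E,D)$ be simple and satisfy \eqref{pf}. Then $E$ has a Hermitian metric $H$, unique up to a conformal factor, with $\Lambda_\omega G_H^\perp=0$. If $\partial\db\omega^{n-2}=0$, then $G_H^\perp=0$.
\end{theorem}

For flat connections the existence statement goes back to L\"ubke \cite{Lu}. Our proof uses the harmonic map flow, as in \cite{ES,Don,Cor,JY}. Its $C^0$-estimate comes directly from Burnside's theorem, which replaces the limiting destabilizing subsheaf and the Uhlenbeck--Yau regularity theorem used in \cite{PZZ}. The theorem has the following consequence, which extends a result of Reznikov \cite{Re}.

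\begin{corollary}[{\cite[Theorem 1.2]{PZZ}}]\label{char}
If $\partial\db\omega^{n-2}=0$ and $(E,D)$ satisfies \eqref{pf}, then $\tr\psi_H^{2j+1}$ is exact for every $H$ and every $j\ge1$.
\end{corollary}

Suppose next that $\omega$ is Gauduchon and astheno-K\"ahler:
\begin{equation}\label{GA}
\partial\db\omega^{n-1}=0,\qquad \partial\db\omega^{n-2}=0.
\end{equation}
Then slopes $\mu$ and stability are defined. So is the discriminant of a holomorphic bundle,
\[
\delta(E)=\int_X\tr(F_H^\perp\wedge F_H^\perp)\wedge\frac{\omega^{n-2}}{(n-2)!},
\]
where $F_H$ is the Chern curvature of any metric. This number is a positive multiple of $(2rc_2(E)-(r-1)c_1(E)^2)\cdot[\omega^{n-2}]$.

\begin{theorem}[{\cite[Theorem 1.4]{PZZ}}]\label{B}
Assume \eqref{GA}. A Higgs bundle $(E,\theta)$ is semi-stable with $\delta(E)=0$ if and only if it has a filtration by Higgs subbundles whose quotients $Q_k$ are stable and satisfy $\delta(Q_k)=0$ and $c_1(Q_k)/\rank Q_k=c_1(E)/r$ in Bott--Chern cohomology.
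\end{theorem}

This is the hardest step. On projective manifolds Simpson \cite{S2} used hyperplane sections. Beyond that case we know of two methods.
\begin{itemize}
\item Nie and Zhang \cite{NZ1} and the authors of \cite{PZZ} run the Yang--Mills--Higgs flow to turn $L^2$-small curvature into uniformly small curvature. This requires evolution inequalities for the curvature and for $\nabla\theta$, a parabolic monotonicity formula and an $\epsilon$-regularity theorem. The recent paper \cite{ZZ} also relies on $\epsilon$-regularity for the flow.
\item One can construct singular Hermitian--Einstein metrics on the reflexive Jordan--H\"older factors \cite{BS,BiS}, and afterwards remove the singularities of the filtration; see \cite{ZZZ}.
\end{itemize}
We show that no pointwise bound for the curvature is needed. As in \cite{DPS,NZ1,PZZ}, it suffices to prove that the determinant of a subsheaf of the same slope defines a section without zeros. If this section had a zero, rescaling would produce sections of sublinear growth of almost flat bundles over large balls in $\mathbb C^n$, and a Liouville argument excludes them. This is Proposition \ref{key}, the new part of the paper.

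For the correspondence we add the condition
\begin{equation}\label{star}
\int_X\partial\eta\wedge\omega^{n-1}=0\quad\text{for every $\db$-closed $(0,1)$-form }\eta .
\end{equation}
K\"ahler metrics satisfy \eqref{GA} and \eqref{star}. Fix a closed real $(1,1)$-form $\alpha$. Let $\mathcal C_{DR}(\alpha)$ be the category of pairs $(E,D)$ satisfying \eqref{pf}. Let $\mathcal C_{Dol}(\alpha)$ be the category of semi-stable Higgs bundles with $\delta(E)=0$ and $2\pi c_1(E)=r[\alpha]$ in $H^2(X,\mathbb R)$.

\begin{theorem}[{\cite[Theorems 1.3, 1.5 and 1.6]{PZZ}}]\label{C}
Assume \eqref{GA} and \eqref{star}. There are equivalences of categories, preserving the underlying smooth bundle up to isomorphism,
\begin{enumerate}
\item between the poly-stable objects of $\mathcal C_{Dol}(\alpha)$ and the semi-simple objects of $\mathcal C_{DR}(\alpha)$;
\item between the extensions of two poly-stable objects of $\mathcal C_{Dol}(\alpha)$ and the extensions of two semi-simple objects of $\mathcal C_{DR}(\alpha)$, and these include all objects of rank two;
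\item between $\mathcal C_{Dol}(\alpha)$ and $\mathcal C_{DR}(\alpha)$, if $\omega$ is K\"ahler.
\end{enumerate}
\end{theorem}

Taking isomorphism classes with a fixed smooth bundle $E$ gives the bijections of moduli spaces stated in \cite{PZZ}. The last step of the proof is the harmonic normal form for extensions from \cite{S2,De,PZZ}, arranged so that one argument handles both categories.

Apart from classical tools, we quote only the existence of exact and approximate Hermitian--Einstein metrics on vector bundles (Theorem \ref{HK}). It is also an input of \cite{PZZ}, and it says nothing about $\delta(E)$ or about the regularity of subsheaves. No result of \cite{PZZ} is used.

Section 2 collects basic identities. Section 3 proves Theorem \ref{A} and Corollary \ref{char}. Section 4 contains the non-vanishing result, and Sections 5 and 6 prove Theorems \ref{B} and \ref{C}.

\section{Preliminaries}

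We write $\Lambda=\Lambda_\omega$, $dV=\omega^n/n!$, and $L=\ii\Lambda\partial\db$ on functions. If $\omega$ is Gauduchon, the image of $L$ consists of the functions with integral zero. Positive constants $C,c$ never depend on the metric or map that is being varied. We assume $n\ge2$. On a curve, a $2$-form killed by $\Lambda$ is zero and saturated subsheaves are subbundles, so Section 4 and the steps involving $\omega^{n-2}$ can be omitted.

For forms $a,b$ with values in a Hermitian bundle, let $\{a,b\}$ be the scalar form obtained from $a\wedge\bar b$ by using the metric. For a $2$-form $a$, the Hodge--Riemann relation reads
\begin{equation}\label{HR}
\{a,a\}\wedge\frac{\omega^{n-2}}{(n-2)!}=\big(|a^{2,0}|^2+|a^{0,2}|^2-|a^{1,1}|^2+|\Lambda a|^2\big)\,dV .
\end{equation}
For a holomorphic section $s$, and the Chern connection $\nabla$ with curvature $F$,
\begin{equation}\label{Boch}
L|s|^2=|\nabla s|^2-\langle\ii\Lambda F\,s,s\rangle .
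\end{equation}

\begin{theorem}\label{HK}
Let $(E,\theta)$ be a Higgs bundle on a compact Gauduchon manifold, and let $\kappa=2\pi\mu(E)/\mathrm{Vol}(X)$.
\begin{enumerate}
\item \textup{(\cite{LT,Ja})} It is poly-stable if and only if $\ii\Lambda(F_H+[\theta,\theta^{*H}])=\kappa\,\Id$ for some metric $H$.
\item \textup{(\cite[Theorem 1.1]{NZ2})} If it is semi-stable, there are metrics $H_j$ with
\[
\sup_X\big|\ii\Lambda(F_{H_j}+[\theta,\theta^{*H_j}])-\kappa\,\Id\big|_{H_j}\to0 .
\]
\end{enumerate}
\end{theorem}

Put $R_H=F_H^\perp+[\theta,\theta^*]$. It is skew-adjoint and unchanged by conformal changes of $H$. The Higgs equations give $\tr([\theta,\theta^*]\wedge[\theta,\theta^*])=0$ and
\[
\partial\db\tr(\theta\wedge\theta^*)=-\{\partial_H\theta,\partial_H\theta\}-\tr(F_H\wedge[\theta,\theta^*]).
\]
Hence $\tr(F_H^\perp\wedge F_H^\perp)=-\{R_H,R_H\}+2\{\partial_H\theta,\partial_H\theta\}+2\partial\db\tr(\theta\wedge\theta^*)$. Under \eqref{GA}, formula \eqref{HR} turns this into the usual identity
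\begin{equation}\label{CW}
\delta(E)=\int_X\big(|R_H|^2+2|\partial_H\theta|^2-|\Lambda R_H|^2\big)\,dV .
\end{equation}

\begin{lemma}\label{approx}
Assume \eqref{GA}, and let $(E,\theta)$ be semi-stable. Then $\delta(E)\ge0$. If $\delta(E)=0$, there are metrics $H_j$, all inducing the same metric on $\det E$, such that
\[
\sup_X|\Lambda R_{H_j}|\to0,\qquad \|R_{H_j}\|_{L^2}\to0,\qquad \sup_X|\theta|_{H_j}\le C .
\]
\end{lemma}

\begin{proof}
Rescale the metrics of Theorem \ref{HK}(2) conformally so that they agree on $\det E$. Everything except the bound on $\theta$ then follows from \eqref{CW}. For that bound we use Simpson's argument \cite[Lemma 2.7]{S2}.

Commuting nilpotent matrices $A_1,\dots,A_n$ with $\sum[A_k,A_k^*]=0$ are zero. Indeed, in a unitary basis making them strictly upper triangular, the diagonal entries of this sum show successively that all rows vanish. By compactness and homogeneity, any commuting matrices with eigenvalues of modulus at most $m$ therefore satisfy
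\[
\sum|A_k|^2\le C\Big(\Big|\sum[A_k,A_k^*]\Big|+m^2\Big).
\]
Apply this to the components $\theta_k$ of $\theta$ in a unitary coframe; their eigenvalues do not depend on the metric on $E$. With $M=\ii\Lambda[\theta,\theta^*]=\sum[\theta_k,\theta_k^*]$, we get $|\theta|^2\le C(|M|+1)$. Now apply \eqref{Boch} to $\theta$ as a holomorphic section of $\Omega^1_X\otimes\End E$. Since $\ii\Lambda F^\perp=\ii\Lambda R-M$ and $\langle[M,\theta],\theta\rangle=|M|^2$,
\[
L|\theta|^2\ge|M|^2-C|\theta|^2\ge c|\theta|^4-C .
\]
The maximum principle bounds $|\theta|$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Write $\psi=\psi_H$, and let $\phi$ be the trace-free part of $\psi^{1,0}$. The self-adjoint and skew-adjoint parts of \eqref{pf} are $D_H\psi=0$ and $D_H^2+\psi\wedge\psi=F_D$. In particular $\partial_H\phi=0$, the $(1,1)$-part of $D_H^2$ acts on $\End E$ through $-[\phi,\phi^*]$, and
\begin{equation}\label{G}
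G_H^\perp=\phi\wedge\phi+\db_H\phi-\phi^*\wedge\phi^*,\qquad \tr G_H=d\tr\psi^{1,0}.
\end{equation}

We recall the standard dictionary with harmonic maps \cite{Don,Cor}. Locally, $D$ is a flat connection plus an imaginary scalar $1$-form. It therefore has a holonomy $\rho:\pi_1(X)\to PGL(r,\mathbb C)$, which is irreducible when $D$ is simple. Let $N$ be the symmetric space of Hermitian inner products on $\mathbb C^r$ up to scale. Conformal classes of metrics $H$ are the same as $\rho$-equivariant maps $u:\tilde X\to N$. The bundle $u^*TN$ consists of the trace-free self-adjoint endomorphisms, its Levi-Civita connection is $D_H$, and
\[
du=-2\psi^\perp,\qquad \langle R^N(\xi,\eta)\eta,\xi\rangle=-\tfrac14|[\xi,\eta]|^2 .
\]
Write $L=\Delta_g+Y$, where $g$ is a constant multiple of the Riemannian metric of $\omega$ and $Y$ is a vector field. Then
\[
\tau(u):=2\ii\Lambda G_H^\perp=\ii\Lambda\partial_H\db u=\tr_g\nabla du+du(Y).
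\]
So we must solve $\tau(u)=0$, the Hermitian harmonic map equation of Jost and Yau \cite{JY}.

Fix a smooth equivariant map $u_0$. The next lemma is a quantitative form of the familiar properness of the displacement function of an irreducible representation.

\begin{lemma}\label{Burn}
If $\rho$ is irreducible, every smooth equivariant map $u$ satisfies
\[
\sup_Xd(u,u_0)\le C\big(1+\sup_X|du|\big).
\]
\end{lemma}

\begin{proof}
By Burnside's theorem there are $\gamma_1,\dots,\gamma_m\in\pi_1(X)$ such that lifts $g_a\in SL(r,\mathbb C)$ of the $\rho(\gamma_a)$ span $\End\mathbb C^r$. Fix $x\in\tilde X$, and put $p=u(x)$ and $p_0=u_0(x)$. The operator norms defined by $p$ satisfy
\[
\log\|g_a\|_p\le C\,d(p,g_ap)=C\,d(u(x),u(\gamma_ax))\le C\sup|du| .
\]
Expanding an arbitrary matrix $A$ in terms of the $g_a$ gives $\|A\|_p\le Ce^{C\sup|du|}\|A\|_{p_0}$. Let $\lambda_1\ge\dots\ge\lambda_r$ be the eigenvalues of $p$ relative to $p_0$. For a suitable matrix unit $A$ in a common orthogonal basis, $\|A\|_p/\|A\|_{p_0}=(\lambda_1/\lambda_r)^{1/2}$. Thus
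\[
d(p,p_0)\le C\log(\lambda_1/\lambda_r)\le C(1+\sup|du|).
\]
The function $d(u,u_0)$ descends to $X$ and has Lipschitz constant at most $\sup|du|+C$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The equation $\tau(u)=0$ depends only on the conformal class of $\omega$. For existence and uniqueness we may therefore assume that $\omega$ is Gauduchon \cite{Ga}.

\emph{Uniqueness.} For equivariant maps $u,u'$, let $\sigma:[0,1]\to N$ be the geodesic from $u(x)$ to $u'(x)$. For an orthonormal basis $e_a$ at $x$, let $J_a$ be the Jacobi field with end values $du(e_a)$ and $du'(e_a)$. The first and second variation formulas give, as in \cite{SY},
\begin{equation}\label{dist}
\tfrac12L\,d(u,u')^2\ge B-d(u,u')\big(|\tau(u)|+|\tau(u')|\big),
\end{equation}
where
\[
B=\sum_a\int_0^1\big(|J_a'|^2-\langle R^N(J_a,\sigma')\sigma',J_a\rangle\big)\ge\tfrac12|du|^2-|du'|^2 .
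\]
If $\tau(u)=\tau(u')=0$, integration over $X$ shows that the non-negative integrands in $B$ vanish. At the initial point this says that $\xi=\sigma'(0)$ satisfies $D_H\xi=0$ and $[\psi,\xi]=0$. So $\xi$ is $D$-parallel and trace-free. By Schur's lemma $\xi=0$, that is, $u=u'$.

\emph{Existence.} Solve the parabolic equation $\partial_tu=\tau(u)$ with $u(0)=u_0$, and put $e=|du|^2$. The Bochner formulas of Eells and Sampson \cite{ES} give
\begin{equation}\label{ES}
(\partial_t-L)e\le Ce,\qquad (\partial_t-L)|\tau|^2=-2|D_H\tau|^2-2|[\psi,\tau]|^2=-2|D\tau|^2 .
\end{equation}
Here the drift only adds $2\langle du(\nabla Y),du\rangle$ to the first formula, and the second holds because $\tau=\partial_tu$ solves the linearized equation. Thus $|\tau|\le C$, and $e$ is bounded on finite time intervals. By parabolic regularity the flow exists for all time.

Integrate \eqref{dist} with $u'=u_0$ and apply Lemma \ref{Burn}. At every time,
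\[
\int_Xe\,dV\le C\big(1+\sup_Xd(u,u_0)\big)\le C\big(1+\sup_Xe^{1/2}\big).
\]
The heat kernel of $L$ at time $1$ is bounded, so \eqref{ES} gives $\sup_Xe(t+1)\le C\int_Xe(t)\,dV$. Hence $m(T)=\sup_{X\times[0,T]}e$ satisfies $m(T)\le C(1+m(T)^{1/2})$, with $C$ independent of $T$. So $e$ is bounded for all time. By Lemma \ref{Burn} the same is true of $d(u,u_0)$, and then of all derivatives of $u$.

Integrating the second formula in \eqref{ES} gives $\int_0^\infty\!\int_X|D\tau|^2\,dV\,dt<\infty$. A sequence $u(t_j)$ therefore converges smoothly to a map $u$ with $D\tau(u)=0$. By Schur's lemma $\tau(u)=0$.

\emph{The astheno-K\"ahler case.} We return to the original $\omega$ and use the Siu--Sampson computation \cite{Sa,JY}. From $\partial_H\phi=0$ we get $\partial_H\db_H\phi=-[[\phi,\phi^*],\phi]$, and hence
\[
\partial\db\tr(\phi\wedge\phi^*)=\{\db_H\phi,\db_H\phi\}-2\{\phi\wedge\phi,\phi\wedge\phi\}.
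\]
Multiply by $\omega^{n-2}$ and integrate. As $\Lambda\db_H\phi=0$, formula \eqref{HR} gives $\|\db_H\phi\|_{L^2}^2+2\|\phi\wedge\phi\|_{L^2}^2=0$. By \eqref{G}, $G_H^\perp=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
The form $\tr\psi^{2j+1}$ is closed because $D_H\psi=0$. The same holds on $X\times[0,1]$, so its class is independent of $H$, and hence is gauge invariant. Split smoothly a $D$-invariant filtration with simple quotients. Conjugating by constant diagonal matrices makes $D$ converge to the direct sum of the quotients without changing the periods of the form. So we may assume that $D$ is simple. For the metric of Theorem \ref{A}, both $\psi^{1,0}$ and $\psi^{0,1}$ have square zero. Then $\psi^{2j+1}$ is the sum of two alternating words, each beginning and ending with the same letter. Their traces vanish by cyclicity.
\end{proof}

\section{Holomorphic sections without zeros}

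\begin{prop}\label{key}
Let $s$ be a holomorphic section of a holomorphic bundle $W$ over a compact connected Hermitian manifold $(X,\omega)$. Suppose that $W$ has metrics $H_j$, with Chern curvatures $F_j$, such that, with all norms and connections taken from $H_j$:
\begin{enumerate}
\item[(a)] $|\Lambda F_j|\le C$;
\item[(b)] $|F_j|\le C+\epsilon_j$, where the functions $\epsilon_j$ tend to $0$ in $L^2(X)$;
\item[(c)] $\sup_X|s|=1$ and $\|\nabla s\|_{L^2}\to0$.
\end{enumerate}
Then $s$ has no zeros.
\end{prop}

Step 1 below is a version of Price's monotonicity formula \cite{Pr}, which we obtain from the closedness of $\tr(F\wedge F)$. The choice of scale in Step 2 is a standard device in blow-up arguments, as in \cite{Si}.

\begin{proof}
Suppose that $s(x_0)=0$. Choose holomorphic coordinates $z$ centred at $x_0$, defined near a closed ball $B_{t_0}$, such that $\omega$ equals $\omega_0=\ii\sum dz^k\wedge d\bar z^k$ at $x_0$. In this chart we measure forms and volumes with $\omega_0$, whose contraction is denoted by $\Lambda_0$.

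\emph{Step 1. The curvature does not concentrate at $x_0$.} Write $F=F_j$ and $I(t)=\int_{B_t}|F|^2$. We claim that
\begin{equation}\label{mono}
(2n-4)\int_{B_t}\big(|F|^2-|\Lambda_0F|^2\big)\le tI'(t).
\end{equation}
This is trivial for $n=2$. For $n\ge3$, since $\omega_0=d(\ii\db|z|^2)$, Stokes' theorem and the coarea formula give
\[
2t\int_{B_t}\tr(F\wedge F)\wedge\omega_0^{n-2}
=\frac d{dt}\int_{B_t}\tr(F\wedge F)\wedge\ii\partial|z|^2\wedge\db|z|^2\wedge\omega_0^{n-3}.
\]
By \eqref{HR}, the integrand on the left is $(n-2)!\,(|F|^2-|\Lambda_0F|^2)$. By \eqref{HR} on the complex hyperplane $\ker\partial|z|^2$, the integrand on the right is at most $(n-3)!\,|z|^2|F|^2$. This proves \eqref{mono}.

By (a), $|\Lambda_0F|\le C(1+|z||F|)$. So \eqref{mono} shows that $J_j(t)=t^{4-2n}I(t)$ satisfies $J_j'\ge-CtJ_j-Ct^3$. Therefore $J_j(t)\le C(J_j(t')+t'^4)$ for $t\le t'\le t_0$. For fixed $t'$, condition (b) gives $\limsup_jJ_j(t')\le Ct'^4$. Consequently
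\begin{equation}\label{small}
J_j(t_j)\to0\quad\text{whenever }t_j\to0 .
\end{equation}

\emph{Step 2. Rescaling.} By (a) and \eqref{Boch}, $L|s|^2\ge-C|s|^2$. The mean value inequality and (c) give $\int_X|s|\,dV\ge\int_X|s|^2dV\ge c$. By (c) and the inequalities of Kato and Poincar\'e, $|s|_{H_j}$ differs from its average by a function tending to $0$ in $L^2$. Hence $M_j(t)=\sup_{B_t}|s|_{H_j}$ satisfies $\liminf_jM_j(t)\ge c$ for every $t\in(0,t_0]$, with $c$ independent of $t$.

For fixed $j$ we have $M_j(t)=O(t)$ as $t\to0$, because $s(x_0)=0$. So $t^{-1/2}M_j(t)$ attains its maximum on $(0,t_0]$ at some $t_j$. For every $t$ we have $t_j^{-1/2}\ge t^{-1/2}M_j(t)$, and thus $t_j\to0$.

Pull everything back by $z\mapsto t_jz$, and let $s_j$ be the pull-back of $s/M_j(t_j)$. We keep the name $F_j$ for the curvature. On balls exhausting $\mathbb C^n$, the choice of $t_j$ and \eqref{small} give
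\begin{equation}\label{blow}
|s_j(z)|\le|z|^{1/2},\qquad \sup_{B_1}|s_j|=1,\qquad F_j\to0\ \text{ in }L^2_{loc}.
\end{equation}
The rescaled base metrics $t_j^{-2}\omega$ converge smoothly to $\omega_0$, and the corresponding mean curvatures are $O(t_j^2)$. So the mean value inequality holds with a uniform constant, and
\begin{equation}\label{lower}
\int_{B_2}|s_j|^2\ge c .
\end{equation}

\emph{Step 3. A Liouville argument.} Multiply \eqref{Boch}, for the metric $\omega_0$, by a cut-off function that is supported in $B_{2T}$ and equal to $1$ on $B_T$. Integration by parts and \eqref{blow} give
\begin{equation}\label{Cacc}
\limsup_j\int_{B_T}|\nabla s_j|^2\le CT^{2n-1}\qquad(T\ge1).
\end{equation}
Fix $l$, and put
\[
v=\nabla_{\partial/\partial z^l}\,s_j,\qquad w=w_j=(1+|v|^2)^{1/2},\qquad \nu=v/w .
\]
Since $s_j$ is holomorphic, $\nabla_{\bar k}v=-F_{l\bar k}s_j$, where $F_{l\bar k}=[\nabla_l,\nabla_{\bar k}]$. Thus $\db v\to0$ in $L^2_{loc}$.

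We show that $w$ is asymptotically subharmonic. Let $a$ run over the real coordinates, and let $\Delta_0=\sum\partial_a^2$. From $\partial_aw=\re\langle\nabla_av,\nu\rangle$ and $|\nu|\le1\le w$ we get
\[
\sum_a\re\langle\nabla_av,\nabla_a\nu\rangle=\frac1w\sum_a\big(|\nabla_av|^2-|\partial_aw|^2\big)\ge\sum_a|\nabla_a\nu|^2 .
\]
Moreover $\sum_a\nabla_a\nabla_a=\sum_k(4\nabla_k\nabla_{\bar k}-2F_{k\bar k})$. Hence
\begin{align*}
\Delta_0w&\ge\re\sum_k\Big(4\partial_k\langle\nabla_{\bar k}v,\nu\rangle-4\langle\nabla_{\bar k}v,\nabla_{\bar k}\nu\rangle-2\langle F_{k\bar k}v,\nu\rangle\Big)+\sum_a|\nabla_a\nu|^2\\
&\ge4\re\sum_k\partial_k\langle\nabla_{\bar k}v,\nu\rangle-C|\db v|^2-C|F_j||v| .
\end{align*}
By \eqref{blow} and \eqref{Cacc}, the last line tends to $0$ in the sense of distributions.

By \eqref{Cacc}, a subsequence of the $w_j$ converges weakly in $L^2_{loc}(\mathbb C^n)$ to a function $w_\infty\ge1$, which is therefore subharmonic. Since $w_j-1\le|v|$, the average of $w_\infty-1$ over $B_T$ is at most $CT^{-1/2}$. Letting $T\to\infty$ in the sub-mean value inequality gives $w_\infty=1$. So the non-negative functions $w_j-1$ tend to $0$ in $L^1_{loc}$. By the Cauchy--Schwarz inequality, so does $|v|=(w_j-1)^{1/2}(w_j+1)^{1/2}$.

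This applies to every $l$, so $\nabla s_j\to0$ in $L^1_{loc}$ along a subsequence. By the inequalities of Kato and Poincar\'e, there are constants $b_j\ge0$ with $|s_j|-b_j\to0$ in $L^1(B_2)$. The bound $|s_j|\le|z|^{1/2}$ near the origin forces $b_j\to0$. As $|s_j|^2\le2$ on $B_2$, this contradicts \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{B}}

Consider an exact sequence $0\to S\to E\to Q\to0$ of holomorphic bundles, where $S$ and $Q$ have ranks $p$ and $q$ and the same slope. Choose metrics on $S$ and $Q$ such that the imaginary $(1,1)$-form $\gamma=\frac1p\tr F_S-\frac1q\tr F_Q$ satisfies $\Lambda\gamma=0$. The Chern character is additive in Bott--Chern cohomology \cite{BC}, so \eqref{GA} and \eqref{HR} give
\begin{equation}\label{add}
\delta(E)=\delta(S)+\delta(Q)+\frac{pq}r\|\gamma\|^2_{L^2}.
\end{equation}
If $c_1(S)/p=c_1(Q)/q$ in Bott--Chern cohomology, we can take $\gamma=0$. An extension of semi-stable Higgs bundles of the same slope is semi-stable. By induction this proves the ``if'' part of the theorem, even when the $Q_k$ are only semi-stable.

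Conversely, let $(E,\theta)$ be semi-stable but not stable, with $\delta(E)=0$. There is a saturated $\theta$-invariant subsheaf $S$ of rank $0<p<r$ with $\mu(S)=\mu(E)$. We claim that $S$ is a subbundle.

The inclusion of $S$ defines a non-zero holomorphic section $s$ of
\[
W=\textstyle\bigwedge^pE\otimes(\det S)^{-1}.
\]
Let $H_j$ be the metrics of Lemma \ref{approx}. As the slopes agree, $\det S$ has a metric for which $\gamma_0=\frac pr\tr F_{H_j}-F_{\det S}$ satisfies $\Lambda\gamma_0=0$. The form $\gamma_0$ does not depend on $j$. Give $W$ the induced metrics, multiplied by constants so that $\sup|s|=1$. Write $\hat A$ for the action of $A\in\End E$ on $W$ as a derivation. The curvature of $W$ is
\[
F_j=\hat R_{H_j}-[\hat\theta,\hat\theta^*]+\gamma_0\otimes\Id .
\]
Lemma \ref{approx} now gives conditions (a) and (b) of Proposition \ref{key}.

On the dense open set where $S$ is a subbundle, $s$ is an eigenvector of every component $\hat\theta_k$. This implies $|\hat\theta_k^*s|\ge|\hat\theta_ks|$, so
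\[
\langle\ii\Lambda[\hat\theta,\hat\theta^*]s,s\rangle=\sum_k\big(|\hat\theta_k^*s|^2-|\hat\theta_ks|^2\big)\ge0 .
\]
Integrating \eqref{Boch} then gives $\|\nabla s\|_{L^2}^2\le C\sup|\Lambda R_{H_j}|\to0$, which is condition (c). Therefore $s$ has no zeros.

The section $s$ is decomposable on a dense set, hence everywhere. Through the Pl\"ucker embedding it defines a holomorphic subbundle of $E$ that agrees with $S$ generically. Saturated subsheaves that agree generically are equal, so the claim holds.

Now $S$ and $Q=E/S$ are semi-stable Higgs bundles of the same slope. By Lemma \ref{approx}, the three terms on the right of \eqref{add} are non-negative, so they all vanish. Thus $\delta(S)=\delta(Q)=0$ and $c_1(S)/p=c_1(Q)/q=c_1(E)/r$. Induction on the rank, applied to $S$ and to $Q$, gives the filtration. \qed

\section{Proof of Theorem \ref{C}}

We assume \eqref{GA} and \eqref{star} throughout. For a Higgs bundle with a metric $H$, set
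\[
D''=\db+\theta,\qquad D'=\partial_H+\theta^*,\qquad D_\lambda=D''+\lambda D'\quad(\lambda=0,1).
\]
Both $D'$ and $D''$ have square zero. We call the bundle \emph{harmonic} if $D_1$ satisfies \eqref{pf}, and \emph{flat harmonic} if $D_1^2=0$, that is, $D'D''=-D''D'$. If $V$ and $\tilde V$ are harmonic, then $\Hom(V,\tilde V)$ is flat harmonic. A section $f$ is \emph{parallel} if $D'f=D''f=0$.

\subsection{Harmonic bundles}

\begin{lemma}\label{Hodge}
Let $W$ be flat harmonic, and let $\lambda\in\{0,1\}$.
\begin{enumerate}
\item Every section $f$ with $\Lambda D'D''f=0$ is parallel.
\item Let $b$ be a $W$-valued $1$-form with $D'D''b=0$. If $\omega$ is K\"ahler, or if $D_\lambda b=0$, then there is a section $f$ with $D'(b+D_\lambda f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $(a,b)=\sum_{p,q}(-1)^p\{a,b^{p,q}\}$. For $a$ of degree $m$ we have $\{\theta a,b\}=(-1)^m\{a,\theta^*b\}$ and $\{\theta^*a,b\}=(-1)^m\{a,\theta b\}$. It follows that
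\begin{equation}\label{Leib}
\partial(a,b)=(D'a,b)+(-1)^m(a,D''b),\qquad \db(a,b)=(D''a,b)-(-1)^m(a,D'b).
\end{equation}
If $m=1$, then $\ii\Lambda(a,a)=-|a|^2$. If $m=2$, then \eqref{HR} says that
\begin{equation}\label{HR2}
(a,a)\wedge\omega^{n-2}=(n-2)!\,(|a|^2-|\Lambda a|^2)\,dV .
\end{equation}

(1) By \eqref{Leib}, $L|f|^2=|D'f|^2+|D''f|^2$. Integrate over $X$.

(2) The operator $P=\ii\Lambda D'D''$ on sections has the principal symbol of $L\cdot\Id$, so it is elliptic of index zero. By (1), its kernel consists of the parallel sections. For a parallel section $\vartheta$ and any $1$-form $a$,
\[
\int_X\langle\ii\Lambda D'a,\vartheta\rangle\,dV=\int_X\ii\,\partial\eta\wedge\frac{\omega^{n-1}}{(n-1)!},\qquad\eta=(a,\vartheta)^{0,1}.
\]
For $a=D''f$ we have $\eta=\db(f,\vartheta)$, and the integral vanishes. Since the index is zero, the image of $P$ is exactly the orthogonal complement of the parallel sections.

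The integral also vanishes for $a=b$. If $\omega$ is K\"ahler, this is Stokes' theorem. If $D_\lambda b=0$, then $(\db+\lambda\partial)(b,\vartheta)=0$, so $\db\eta=0$ and \eqref{star} applies. We can therefore choose $f$ such that $b'=b+D_\lambda f$ satisfies $\Lambda D'b'=0$. We still have $D'D''b'=0$, so \eqref{Leib} gives
\[
\partial(b',D'b')=(D'b',D'b'),\qquad \partial\db(b',b')=(D'b',D'b')+(D''b',D''b').
\]
If $\omega$ is K\"ahler, integrate the first identity against $\omega^{n-2}$. If $D_\lambda b=0$, then $\Lambda D''b'=-\lambda\Lambda D'b'=0$, and we integrate the second. In both cases \eqref{HR2} gives $D'b'=0$.
\end{proof}

Take for $W$ the trivial line bundle, and $\lambda=0$. Part (2) shows that $\partial\eta$ is $\partial\db$-exact whenever $\eta$ is a $\db$-closed $(0,1)$-form. An exact real $(1,1)$-form equals $\partial\eta+\db\bar\eta$ for such an $\eta$. Hence
\begin{equation}\label{ddbar}
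\text{every exact real $(1,1)$-form equals $\ii\partial\db f$ for a real function $f$.}
\end{equation}

\begin{lemma}\label{poly}
The Higgs bundles underlying harmonic bundles are exactly the poly-stable objects of $\mathcal C_{Dol}(\alpha)$. The connections $D_1$ of harmonic bundles are exactly the semi-simple objects of $\mathcal C_{DR}(\alpha)$.
\end{lemma}

\begin{proof}
A metric on a Higgs bundle is harmonic if and only if $R_H=0$, $\partial_H\theta=0$ and $\ii\tr F_H=r\alpha$. For a poly-stable object, Theorem \ref{HK}(1) and \eqref{CW} give the first two equations. By \eqref{ddbar}, a conformal change gives the third. Conversely, a harmonic bundle has $\delta=0$ and the required first Chern class. Its metric is conformal to a Hermitian--Einstein metric, so it is poly-stable.

For a simple $(E,D)$, Theorem \ref{A} gives a metric with $G_H^\perp=0$. By \eqref{G} and $d\tr\psi=0$, the $(1,1)$-form $\ii\tr G_H$ is exact and real. Replacing $H$ by $e^fH$ adds $\frac r2\partial\db f$ to $\tr G_H$, so by \eqref{ddbar} we can arrange $G_H=0$. Then $(\db_H,\psi^{1,0})$ is a harmonic Higgs structure with $D_1=D$.

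Conversely, let $V$ be harmonic, and let $S\subset V$ be a simple $D_1$-invariant subbundle. Give $S$ the harmonic structure just constructed. The inclusion $\iota$ satisfies $D'D''\iota=D'D_1\iota=0$, so it is parallel. Thus $S$ is preserved by the Chern connection of $V$, by $\theta$ and by $\theta^*$. So is $S^\perp$, and induction on the rank shows that $V$ is semi-simple.
\end{proof}

\subsection{Extensions}

A \emph{model of length $l$} consists of a direct sum $V=V_1\oplus\dots\oplus V_l$ of harmonic bundles and a strictly upper triangular $\End V$-valued $1$-form $\beta$ such that
\[
D'\beta=0,\qquad D''\beta+\beta\wedge\beta=0 .
\]
A morphism $(V,\beta)\to(\tilde V,\tilde\beta)$ is a parallel map $f$ with $\tilde\beta f=f\beta$.

For both values of $\lambda$ we have $(D_\lambda+\beta)^2=D_\lambda^2$. Put $\Phi_\lambda(V,\beta)=(V,D_\lambda+\beta)$. Then $\Phi_1$ is a functor to $\mathcal C_{DR}(\alpha)$. The operator $D_0+\beta$ is the Higgs structure $(\db+\beta^{0,1},\theta+\beta^{1,0})$, an iterated extension of the $V_i$. By the first paragraph of Section 5, $\Phi_0$ is a functor to $\mathcal C_{Dol}(\alpha)$.

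\begin{lemma}\label{model}
Both functors $\Phi_\lambda$ are fully faithful. Suppose that an object of the target category has a filtration of length $l$ whose quotients come from harmonic bundles. If $l\le2$ or $\omega$ is K\"ahler, then it is isomorphic to the image of a model of length $l$.
\end{lemma}

\begin{proof}
Let $f$ be a morphism from $\Phi_\lambda(V,\beta)$ to $\Phi_\lambda(\tilde V,\tilde\beta)$. Its blocks $f_{ab}:V_b\to\tilde V_a$ satisfy
\[
D_\lambda f_{ab}=\sum_{c<b}f_{ac}\beta_{cb}-\sum_{c>a}\tilde\beta_{ac}f_{cb}.
\]
We show by induction on $b-a$ that they are parallel. The blocks of $f$ on the right have a smaller difference of indices, so the right side is $D'$-closed. Hence $D'D''f_{ab}=D'D_\lambda f_{ab}=0$, and Lemma \ref{Hodge}(1) applies. Thus $f$ is parallel, and then $\tilde\beta f=f\beta$. This proves full faithfulness.

Given a filtered object, choose a smooth splitting. Its operator becomes $D_\lambda+\beta$ on $V_1\oplus\dots\oplus V_l$, where $\beta$ is strictly upper triangular and $D_\lambda\beta+\beta\wedge\beta=0$. Write $\beta=\sum_{k\ge1}\beta_k$, with $\beta_k$ taking values in the flat harmonic bundle $W_k=\bigoplus_i\Hom(V_{i+k},V_i)$. Suppose that $D'\beta_i=0$ for all $i<k$. Then
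\[
D_\lambda\beta_k=-\sum_{0<i<k}\beta_i\wedge\beta_{k-i}
\]
is $D'$-closed, so $D'D''\beta_k=0$. If $l\le2$, only $k=1$ occurs, and $D_\lambda\beta_1=0$. In either case Lemma \ref{Hodge}(2) gives a section $f$ of $W_k$ with $D'(\beta_k+D_\lambda f)=0$. Conjugation by $\Id+f$ leaves $\beta_1,\dots,\beta_{k-1}$ unchanged and replaces $\beta_k$ by $\beta_k+D_\lambda f$. After $l-1$ steps we have $D'\beta=0$, so $(V,\beta)$ is a model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemmas \ref{poly} and \ref{model}, the functors $\Phi_0$ and $\Phi_1$ identify both categories in (1) with the category of models of length one. They identify both categories in (2) with the category of models of length at most two.

Every object of $\mathcal C_{DR}(\alpha)$ has a filtration with simple quotients. By Theorem \ref{B}, every object of $\mathcal C_{Dol}(\alpha)$ has a filtration with stable quotients in $\mathcal C_{Dol}(\alpha)$. In rank two these filtrations have length at most two, which completes (2). If $\omega$ is K\"ahler, Lemma \ref{model} applies to all lengths and gives (3). Neither functor changes the underlying smooth bundle.
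\end{proof}

\end{document}
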